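\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\bS}{\mathbf S}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A Short Proof of the Lacey--Li Theorem]
{A Short Proof of the Lacey--Li Theorem on the Directional Hilbert Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_v$ be the Hilbert transform along a direction $v$ of the plane, and let $\zeta$ be a Schwartz function with spectrum in an annulus. Lacey and Li showed that $\sup_{|v|=1}|H_v(\zeta*f)|$ is of weak type $(2,2)$ and of strong type $(p,p)$ for $2<p<\infty$. We give a short, self-contained proof. Both bounds follow from one distributional inequality, which rests on a Vitali selection of tubes and a stopping time argument on a line. There are no model sums, no density, no orthogonality of trees and no interpolation, and Carleson's theorem is not assumed.
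\end{abstract}

\maketitle

\section{Introduction, Main Theorem}

Given a nonzero vector $v\in\R^2$, the Hilbert transform along $v$ acts on Schwartz functions by
\[
H_vf(z)=\text{p.v.}\int_\R f(z-tv)\,\frac{dt}{t}.
\]
Fix a Schwartz function $\zeta$ whose Fourier transform is supported in the annulus with radii $1$ and $2$. This note gives a new proof of the following result of M.~Lacey and X.~Li \cite{LL}.

\begin{theorem}\label{t.main}
The operator $H^*f:=\sup_{|v|=1}|H_v(\zeta*f)|$ is bounded from $L^2(\R^2)$ to $L^{2,\infty}(\R^2)$, and on $L^p(\R^2)$ for $2<p<\infty$.
\end{theorem}

An example of M.~Christ, recorded in \cite{LL}, shows that the strong $L^2$ bound fails. The theorem also contains Carleson's theorem on Fourier series \cite{C}. Lacey and Li obtained it by carrying the Lacey--Thiele proof \cite{LT} of Carleson's theorem to the plane. They average a model sum over annular tiles, sort the tiles by density and by size, prove an orthogonality estimate between trees and an estimate for a single tree, and treat $p>2$ through restricted type bounds. The later extensions of Bateman \cite{Ba} and of Bakas, Di~Plinio, Parissis and Roncal \cite{BDPR} are also built on density, size and trees. See \cite{DPP} for a survey.

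Our proof works with the operator itself. To a point $z$, a slope $u$ and a length $2^k$ we attach one number $a(z,u,k)$, the largest correlation of $f$ with a wave packet on the corresponding tube. We prove two facts about these numbers. First, the tubes with $a>\sigma$ are controlled by a family of tubes of total area $O(\sigma^{-2}\|f\|_2^2)$. Second, along a line of fixed slope, the scales at which $a$ stays below $\sigma$ make an exponentially integrable contribution, of order $\sigma$, to the Hilbert transform. For an arbitrary slope $u$, the scales then fall into blocks, one for each dyadic value of $\sigma$, and on each block $u$ can be traded for the slope of one controlling tube.

The plan of using only the size of $f$, and of arguing pointwise off exceptional sets, is not new. It goes back to Carleson \cite{C}, and Demeter \cite[\S4]{D} presents it for Walsh series. It was used in \cite{DLTT}, and by Demeter and Di~Plinio \cite{DDP} for finite sets of directions. The closest earlier work is Di~Plinio's recent paper \cite{DP}. It shows that on the real line a packing bound for single tiles suffices for Carleson's theorem, by way of model sums, phase-space projections of trees and maximal truncations of Calder\'on--Zygmund operators. Our first fact is a packing bound of this kind, akin to those in \cite{BL} and \cite[\S3]{LL}. Freezing the direction is also a step in the tree lemma of \cite{LL}. Our second fact is a relative of Hunt's exponential estimate for the conjugate function \cite{H}. We prove it by combining M.~Riesz's device of integrating a power of an analytic function \cite{R} with the iteration of John and Nirenberg \cite{JN}.

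What is contributed here is this direct proof of the second fact, which replaces the projections and the Calder\'on--Zygmund theory, and a form of the whole scheme that needs no model sums and applies to all directions of the plane at once.

Theorem~\ref{t.main} was motivated by Stein's question \cite{S} on the Hilbert transform along Lipschitz vector fields, to which the recent preprint \cite{O} announces an affirmative answer. We do not use that work, or any other result of time-frequency analysis.

\section{Definitions and Principal Lemma}\label{s.def}

We write $A\lesssim B$ if $A\le CB$. The constants $C,c>0$ may change from line to line. Except in Section~\ref{s.thm}, they depend only on a few Schwartz functions that are fixed once and for all. Points of the plane are $z=(x,y)$, and frequencies are $(\xi,\tau)$. The Fourier transform is taken with $2\pi$ in the exponent, and the \emph{spectrum} of a function is the support of its Fourier transform.

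Except in Section~\ref{s.thm}, $f$ is a fixed real Schwartz function with spectrum in $\{2\le|\tau|\le8\}$. Set
\[
\cH f:=\sup_{|v|=1}|H_vf|,\qquad
\cN(\sigma):=\sigma^{-2}\int_{\{|f|>\sigma\}}|f|^2 .
\]

\begin{lemma}[Principal Lemma]\label{l.principal}
For every $\lambda>0$,
\[
|\{\cH f>C\lambda\}|\lesssim\sum_{l=0}^\infty e^{-cl^2}\,\cN(2^{-l}\lambda).
\]
\end{lemma}

\subsection*{Splitting into scales}
For a Schwartz function $\theta$ on $\R$, $k\in\Z$ and $u\in\R$, put
\[
\theta_k(t):=2^{-k}\theta(2^{-k}t),\qquad
\theta_k*_uf(x,y):=\int_\R f(x-t,y-ut)\,\theta_k(t)\,dt .
\]
This operator has multiplier $\widehat\theta(2^k(\xi+u\tau))$. Choose $\phi$ so that $\widehat\phi$ is smooth, real and even, equals $1$ on $[-\frac12,\frac12]$, and is supported in $[-1,1]$. Define $\psi$ by
\[
\widehat\psi(\eta):=\bigl(\widehat\phi(\eta)-\widehat\phi(2\eta)\bigr)\ind{(0,\infty)}(\eta).
\]
Then $\psi$ is a Schwartz function with spectrum in $[\frac14,1]$, and
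\begin{equation}\label{e.real}
2\Re\psi_k=\phi_k-\phi_{k+1}.
\end{equation}
Write $D_{u,k}:=\psi_k*_uf$. The sums $\sum_{|k|\le N}\widehat\psi(2^k\eta)$ converge boundedly to $\ind{(0,\infty)}(\eta)$, while $H_v$ has multiplier $-i\pi\operatorname{sgn}(v\cdot(\xi,\tau))$. Since $f$ is real, at every point
\[
H_{(1,u)}f=2\pi\lim_{N\to\infty}\Im\sum_{|k|\le N}D_{u,k}.
\]
Moreover $H_vf(z)$ is continuous in $v$, by dominated convergence on the Fourier side, and $|H_vf|$ depends only on the line spanned by $v$. Hence
\begin{equation}\label{e.scales}
\cH f\le2\pi\sup_{u\in\R}\,\sup_{N}\Bigl|\sum_{|k|\le N}D_{u,k}\Bigr| .
\end{equation}

\subsection*{Tiles and their coefficients}
Consider the norms
\[
\|(x,y)\|_{u,k}:=2^{-k}|x|+|y-ux| .
\]
Directly from the definition,
\begin{equation}\label{e.norms}
\|z\|_{u',k'}\le(1+L)\|z\|_{u,k}\qquad\text{if $k\le k'$ and $|u-u'|\le L2^{-k}$.}
\end{equation}

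\begin{definition}
A \emph{tile} is any triple $s=(z_s,u_s,k_s)\in\R^2\times\R\times\Z$. Write $\|\cdot\|_s:=\|\cdot\|_{u_s,k_s}$ and
\begin{gather*}
R_s:=\{z:\|z-z_s\|_s\le1\},\qquad w_s(z):=(1+\|z-z_s\|_s)^{-3},\\
\omega_s:=\{(\xi,\tau):|\xi+u_s\tau|\le2^{-k_s},\ |\tau|\ge1\}.
\end{gather*}
A \emph{packet} for $s$ is a function $\varphi$ with $|\varphi|\le w_s^2$ and spectrum in $\omega_s$. The \emph{coefficient} of $s$ is
\[
a(s):=\sup\Bigl\{\frac1{|R_s|}\Bigl|\int f\varphi\Bigr|:\varphi\text{ is a packet for }s\Bigr\}.
\]
\end{definition}

We write $6R_s$ for $\{\|z-z_s\|_s\le6\}$. A computation gives
\[
\int w_s=|R_s|=2^{k_s+1},\qquad \int w_s^2=\tfrac1{10}|R_s| .
\]
In particular $a(s)\le|R_s|^{-1/2}\|f\|_2$. By the triangle inequality, a packet for $(z',u,k)$ becomes a packet for $(z,u,k)$ on division by $(1+\|z'-z\|_{u,k})^6$. Thus
\begin{equation}\label{e.slow}
a(z',u,k)\le(1+\|z'-z\|_{u,k})^6\,a(z,u,k),
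\end{equation}
and $a$ is continuous in $z$.

Let $\theta$ be a Schwartz function with spectrum in $[-1,1]$. Then
\begin{equation}\label{e.test}
|\theta_k*_uf(z)|+|\theta_k*_u\partial_yf(z)|\le C_\theta\,a(z,u,k).
\end{equation}
To see this, fix a Schwartz function $\rho$ on $\R$ with $\widehat\rho=1$ on $\{2\le|\tau|\le8\}$ and $\widehat\rho=0$ on $[-1,1]$. The kernel $K(x,y)=\theta_k(x)\rho(y-ux)$ has Fourier transform $\widehat\theta(2^k(\xi+u\tau))\widehat\rho(\tau)$. So $\theta_k*_uf=K*f$, and $2^kK(z-\cdot)$ is a packet for $(z,u,k)$, up to a factor that depends only on $\theta$ and $\rho$. For $\partial_yf$, replace $\rho$ by $\rho'$.

Since $\partial_uD_{u,k}=-2^k\,\theta_k*_u\partial_yf$ with $\theta(t)=t\psi(t)$, we obtain in particular
\begin{equation}\label{e.D}
|D_{u,k}(z)|+2^{-k}|\partial_uD_{u,k}(z)|\lesssim a(z,u,k).
\end{equation}

\section{Proof of Theorem \ref{t.main}}\label{s.thm}

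We deduce the theorem from Lemma~\ref{l.principal}. Let $f$ be as in that lemma. Since $\cN(\sigma)\le\sigma^{-2}\|f\|_2^2$ and $\sum_l4^le^{-cl^2}<\infty$, we have $\|\cH f\|_{2,\infty}\lesssim\|f\|_2$. For $2<p<\infty$, multiply the conclusion of the lemma by $\lambda^{p-1}$ and integrate:
\[
\|\cH f\|_p^p\le C_p\sum_{l\ge0}2^{lp}e^{-cl^2}\int_0^\infty\sigma^{p-1}\cN(\sigma)\,d\sigma
=\frac{C_p'}{p-2}\,\|f\|_p^p .
\]
Taking real and imaginary parts, we get both bounds for all complex Schwartz functions with spectrum in $\{2\le|\tau|\le8\}$. As $\cH$ commutes with the interchange of $x$ and $y$, they also hold when the spectrum lies in $\{2\le|\xi|\le8\}$.

After a dilation, we may assume that the spectrum of $\zeta$ lies in the annulus with radii $4$ and $8$. There $|\xi|>2$ or $|\tau|>2$. A smooth partition of unity therefore gives $\zeta=\zeta_1+\zeta_2$, where each $\zeta_i$ has spectrum in one of the two sets above. For any Schwartz function $f$ we have $H^*f\le\cH(\zeta_1*f)+\cH(\zeta_2*f)$, and Young's inequality yields the asserted bounds.

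Finally, $H_v(\zeta*f)=f*H_v\zeta$, and $\sup_v\|H_v\zeta\|_{p'}<\infty$ for $2\le p<\infty$, because the one-dimensional Hilbert transform is bounded on $L^{p'}$ \cite{R}. So convergence of $f_n$ to $f$ in $L^p$ implies uniform convergence of $H^*f_n$ to $H^*f$. Fatou's lemma extends the bounds to all of $L^p$. \qed

\section{The Main Lemmas}\label{s.main}

For tiles $s'$ and $s$, write $s'\prec s$ if
\[
k_{s'}\le k_s,\qquad |u_{s'}-u_s|\le4\cdot2^{-k_{s'}},\qquad z_{s'}\in6R_s .
\]
This relation is reflexive. We need no other formal property of it.

\begin{lemma}[Covering Lemma]\label{l.cover}
For each $\sigma>0$ there is an at most countable set $\bS_\sigma$ of tiles such that
\[
\sum_{s\in\bS_\sigma}|R_s|\lesssim\cN(\sigma),
\]
and every tile $s'$ with $a(s')>\sigma$ satisfies $s'\prec s$ for some $s\in\bS_\sigma$.
\end{lemma}

The second lemma involves one slope only. For a tile $s$ and $\sigma>0$ let
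\[
G_{s,\sigma}(z):=\sup_m\Bigl|\sum_{k=m}^{k_s}D_{u_s,k}(z)\Bigr| ,
\]
where the supremum is over those $m\le k_s$ such that $a(z,u_s,k)\le\sigma$ for all $m\le k\le k_s$. An empty supremum is zero. This is a Borel function of $z$.

\begin{lemma}[Line Lemma]\label{l.line}
For every tile $s$, and all $\sigma,\mu>0$,
\[
|\{z\in6R_s:G_{s,\sigma}(z)>\mu\sigma\}|\lesssim e^{-c\mu}|R_s| .
\]
\end{lemma}

These are proved in the next two sections. We first combine them.

\begin{proof}[Proof of Lemma~\ref{l.principal}]
Put $\sigma_l=2^{-l}\lambda$ and
\[
\Omega:=\bigcup_{s\in\bS_\lambda}6R_s\ \cup\ \bigcup_{l\ge1}\,\bigcup_{s\in\bS_{\sigma_l}}
\{z\in6R_s:G_{s,2\sigma_l}(z)>2l^2\sigma_l\}.
\]
The two lemmas give $|\Omega|\lesssim\sum_{l\ge0}e^{-cl^2}\cN(\sigma_l)$. Fix $z\notin\Omega$, a slope $u$, and $N$. By \eqref{e.scales}, it suffices to show that
\begin{equation}\label{e.goal}
\Bigl|\sum_{|k|\le N}D_{u,k}(z)\Bigr|\lesssim\lambda .
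\end{equation}

Define
\[
A_k:=\sup\{a(z,u',k'):k'\ge k,\ |u'-u|\le2^{-k}\}.
\]
This sequence is nonincreasing. We have $A_k\le\lambda$, because $z$ lies in no $6R_s$ with $s\in\bS_\lambda$. By \eqref{e.D}, $|D_{u,k}(z)|\lesssim A_k$, so indices with $A_k=0$ can be ignored. The other indices $|k|\le N$ fall into the blocks
\[
\{k:|k|\le N,\ \sigma_l<A_k\le2\sigma_l\},\qquad l\ge1 .
\]
By monotonicity, a nonempty block is an interval of integers $[m,n]$. We claim that
\begin{equation}\label{e.block}
\Bigl|\sum_{k=m}^nD_{u,k}(z)\Bigr|\lesssim l^2\sigma_l .
\end{equation}
Summing over $l$ then gives \eqref{e.goal}.

Each term in \eqref{e.block} is $O(\sigma_l)$. So we may assume $m\le n-3$, and discard the last three terms. Since $A_n>\sigma_l$, there is a tile $(z,u',k')$ with coefficient larger than $\sigma_l$, with $k'\ge n$ and $|u'-u|\le2^{-n}$. The Covering Lemma supplies $s\in\bS_{\sigma_l}$ with
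\[
z\in6R_s,\qquad k_s\ge n,\qquad |u-u_s|\le5\cdot2^{-n}\le2^{-(n-3)} .
\]
If $m\le k\le n-3$, every slope $u''$ between $u$ and $u_s$ has $a(z,u'',k)\le A_k\le2\sigma_l$. Hence \eqref{e.D} gives
\[
\sum_{k=m}^{n-3}|D_{u,k}(z)-D_{u_s,k}(z)|\lesssim\sum_{k\le n-3}2^{k-n}\sigma_l\lesssim\sigma_l .
\]
Also $|u-u_s|\le2^{-m}$, so $a(z,u_s,k)\le A_m\le2\sigma_l$ for \emph{all} $k\ge m$. Therefore
\begin{align*}
\Bigl|\sum_{k=m}^{n-3}D_{u_s,k}(z)\Bigr|
&\le\Bigl|\sum_{k=m}^{k_s}D_{u_s,k}(z)\Bigr|+\Bigl|\sum_{k=n-2}^{k_s}D_{u_s,k}(z)\Bigr|\\
&\le2G_{s,2\sigma_l}(z)\le4l^2\sigma_l ,
\end{align*}
the last step because $z\in6R_s\setminus\Omega$. This proves \eqref{e.block}.
\end{proof}

\section{The Covering Lemma: Orthogonality}

We prove Lemma~\ref{l.cover}. Call a tile \emph{heavy} if its coefficient exceeds $\sigma$. Since $a(s)\le|R_s|^{-1/2}\|f\|_2$, the scales $k_s$ of heavy tiles are bounded above. Choose $s_1,s_2,\dots$ successively. At each step, among the heavy tiles $s'$ for which $s'\prec s_j$ fails for every tile $s_j$ already chosen, take one of largest scale. Stop if there is none. We abbreviate $k_{s_i}$ to $k_i$, and so on. Thus
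\[
k_1\ge k_2\ge\cdots,\qquad s_i\not\prec s_j\quad\text{for }i>j .
\]

It suffices to show that, for every finite initial segment $s_1,\dots,s_M$,
\begin{equation}\label{e.packing}
\Sigma:=\sum_{i=1}^M|R_i|\lesssim\cN(\sigma).
\end{equation}
Indeed, the process then either stops or has $k_i\to-\infty$. In both cases every heavy tile is $\prec$ some $s_i$, and we can take $\bS_\sigma=\{s_i\}$.

Choose packets $\varphi_i$ for $s_i$ such that $\int f\varphi_i$ is real and exceeds $\sigma|R_i|$. Fix $j$, and let $\mathcal I$ be the set of $i\in[j,M]$ with $\langle\varphi_i,\varphi_j\rangle\ne0$. For $i\in\mathcal I$ the sets $\omega_i$ and $\omega_j$ meet, by Plancherel's theorem. As $|\tau|\ge1$ on them,
\begin{equation}\label{e.close}
|u_i-u_j|\le2^{-k_i}+2^{-k_j}\le2\cdot2^{-k_i}.
\end{equation}

\emph{The tubes $R_i$, $i\in\mathcal I$, are pairwise disjoint.} Let $i>i'$ be in $\mathcal I$. By \eqref{e.close}, $|u_i-u_{i'}|\le4\cdot2^{-k_i}$. If $z\in R_i\cap R_{i'}$, then \eqref{e.norms} gives
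\[
\|z_i-z_{i'}\|_{i'}\le5\|z_i-z\|_i+\|z-z_{i'}\|_{i'}\le6 .
\]
So $s_i\prec s_{i'}$, contrary to the construction.

Next, for $i\in\mathcal I$ we have $\|\cdot\|_j\le3\|\cdot\|_i$, by \eqref{e.close} and \eqref{e.norms}. Hence, for $z\in\R^2$ and $z'\in R_i$,
\[
1+\|z'-z_j\|_j\le4\,(1+\|z-z_i\|_i)(1+\|z-z_j\|_j).
\]
That is, $w_iw_j\le4^3\inf_{R_i}w_j$ everywhere. It follows that
\[
\sum_{i\in\mathcal I}|\langle\varphi_i,\varphi_j\rangle|
\le\sum_{i\in\mathcal I}\int w_i^2w_j
\lesssim\sum_{i\in\mathcal I}|R_i|\inf_{R_i}w_j
\le\int w_j=|R_j| .
\]
Summing over $j$, we see that $\Phi:=\sum_{i\le M}\varphi_i$ satisfies $\|\Phi\|_2^2\lesssim\Sigma$. Also $\|\Phi\|_1\le\frac1{10}\Sigma$. Splitting the integral according to whether $|f|\le\sigma$,
\[
\sigma\Sigma\le\int f\Phi\le\tfrac1{10}\sigma\Sigma+C\sigma\,\cN(\sigma)^{1/2}\,\Sigma^{1/2}.
\]
This is \eqref{e.packing}. \qed

\section{The Line Lemma: Analyticity}

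Lemma~\ref{l.line} comes from a statement on the real line. Let $g$ be a real Schwartz function on $\R$, and put $g_k=\phi_k*g$ and $d_k=\psi_k*g$. Dyadic intervals are half open. For a dyadic interval $J$ of length $2^k$, let $\chi_J(x):=1+2^{-k}\operatorname{dist}(x,J)$. Call $J$ \emph{quiet} if
\[
|g_k|+|g_{k+1}|+|d_k|+2^k|d_k'|\le\chi_J^6\qquad\text{on }\R .
\]
For a dyadic interval $I$ of length $2^n$, let $\cQ(I)$ consist of the dyadic intervals $J\subset I$ such that all dyadic $J'$ with $J\subset J'\subset I$ are quiet. Set
\[
G_I(x):=\sup\Bigl\{\Bigl|\sum_{k=m}^nd_k(x)\Bigr|:x\in J\in\cQ(I),\ |J|=2^m\Bigr\}.
\]

\begin{lemma}\label{l.JN}
For all dyadic $I$ and $\mu>0$, we have $|\{x\in I:G_I(x)>\mu\}|\lesssim e^{-c\mu}|I|$.
\end{lemma}

\begin{proof}
We may assume that $I$ is quiet, since otherwise $G_I=0$. Put $F_k=\sum_{i=k}^nd_i$, with $F_{n+1}=0$. By \eqref{e.real}, $2\Re F_k=g_k-g_{n+1}$. So for $J\in\cQ(I)$ of length $2^k$, the quietness of $J$ and its ancestors in $I$ gives
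\begin{equation}\label{e.F}
|\Re F_k|\le1\quad\text{on }J,\qquad |F_k'|\le2^{1-k}\chi_J^6\quad\text{on }\R .
\end{equation}

Let $\Lambda\ge3$ be a constant to be chosen. Let $\cB$ consist of the maximal intervals $J\in\cQ(I)$ with $\sup_J|F_k|>\Lambda$, where $2^k=|J|$. Note that $I\notin\cB$. For $J\in\cB$,
\begin{equation}\label{e.stop}
\Lambda-2\le|F_k|\le\Lambda+1\qquad\text{on }J .
\end{equation}
The lower bound follows from \eqref{e.F}. The upper bound holds because $|F_{k+1}|\le\Lambda$ and $|d_k|\le1$ on $J$. We shall show that, for a suitable $\Lambda$ independent of $g$ and $I$,
\begin{equation}\label{e.half}
\sum_{J\in\cB}|J|\le\tfrac12|I| .
\end{equation}
This suffices. Off the union of $\cB$ we have $G_I\le\Lambda$, and on each half $J'$ of an interval of $\cB$ we have $G_I\le\Lambda+1+G_{J'}$. Induction on $r$, for all $I$ at once, then gives
\[
|\{x\in I:G_I(x)>r(\Lambda+1)\}|\le2^{-r}|I|,\qquad r=0,1,2,\dots
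\]

To prove \eqref{e.half}, fix $k_0<n$. For $k_0\le k\le n$, let $E_k$ be the union of the intervals in $\cQ(I)$ of length $2^k$ that are not strictly contained in a member of $\cB$. Put $E_{k_0-1}=\emptyset$. Then $E_{k-1}\subset E_k$ and $E_n=I$. Define $F$ on $I$ by $F=F_k$ on $E_k\setminus E_{k-1}$. By telescoping,
\[
F^2=\sum_{k=k_0}^n\ind{E_k}h_k,\qquad h_k:=F_k^2-F_{k+1}^2=d_k(2F_k-d_k).
\]

The spectrum of $d_k$ lies in $[2^{-k-2},2^{-k}]$, and that of $F_k$ lies in $[0,2^{-k}]$. So $h_k$ has spectrum in $[2^{-k-2},2^{1-k}]$, away from the origin. Fix a Schwartz function $\kappa$ with $2\pi i\eta\,\widehat\kappa(\eta)=1$ on $[\frac14,2]$. Then
\[
h_k=W_k',\qquad W_k:=2^k\,\kappa_k*h_k .
\]
Let $J$ be one of the intervals of length $2^k$ that make up $E_k$. On $J$ we have $|F_k|\le\Lambda+1$, and so $|F_k|\lesssim\Lambda\chi_J^7$ on $\R$, by \eqref{e.F}. Thus $|h_k|\lesssim\Lambda\chi_J^{13}$, and $|W_k|\lesssim2^k\Lambda$ on the closure of $J$. Integrating over the components of $E_k$, we get
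\[
\Bigl|\int_{E_k}h_k\Bigr|\lesssim\Lambda\,2^k\,\#\partial E_k .
\]

To count boundary points, note that $I\setminus E_k$ is the union of the sets $E_{i+1}\setminus E_i$ for $k\le i<n$, and that $E_{i+1}\setminus E_i$ consists of $2^{-i}|E_{i+1}\setminus E_i|$ dyadic intervals of length $2^i$. Therefore
\[
\sum_{k=k_0}^n2^k\,\#\partial E_k
\le\sum_{k=k_0}^n2^{k+1}\Bigl(1+\sum_{k\le i<n}2^{-i}|E_{i+1}\setminus E_i|\Bigr)\le8|I| .
\]
We conclude that $|\int_IF^2|\lesssim\Lambda|I|$. Now $|F|^2=2(\Re F)^2-\Re(F^2)$, and $|\Re F|\le1$ by \eqref{e.F}. So $\int_I|F|^2\lesssim\Lambda|I|$.

An interval $J\in\cB$ of length $2^k\ge2^{k_0}$ lies in $E_k\setminus E_{k-1}$. By \eqref{e.stop},
\[
(\Lambda-2)^2\sum_{J\in\cB,\ |J|\ge2^{k_0}}|J|\le\int_I|F|^2\le C\Lambda|I| ,
\]
with $C$ independent of $\Lambda$ and $k_0$. Choose $\Lambda$ large and let $k_0\to-\infty$ to obtain \eqref{e.half}.
\end{proof}

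\subsection*{Proof of Lemma~\ref{l.line}}
Write $u=u_s$ and $n=k_s$. For $b\in\R$, consider the line $z(x)=(x,b+ux)$ and the real Schwartz function
\[
g(x):=\frac{f(z(x))}{C_1\sigma},
\]
where $C_1$ is a large constant. We have $\theta_k*g(x)=(C_1\sigma)^{-1}\,\theta_k*_uf(z(x))$, and $\|z(x')-z(x)\|_{u,k}=2^{-k}|x'-x|$.

Suppose that $a(z(x),u,k)\le\sigma$, and let $J$ be the dyadic interval of length $2^k$ that contains $x$. By \eqref{e.slow}, $a(z(x'),u,k)\le2^6\sigma\,\chi_J(x')^6$ for all $x'$. Apply \eqref{e.test} with $\theta=\phi,\ \phi_1,\ \psi,\ \psi'$, for which $\theta_k*g$ equals $g_k,\ g_{k+1},\ d_k,\ 2^kd_k'$ respectively. We find that $J$ is quiet, provided $C_1$ is large enough in terms of these four functions. Consequently
\[
G_{s,\sigma}(z(x))\le C_1\sigma\,G_I(x)\qquad\text{for $x\in I$, $I$ dyadic, $|I|=2^n$.}
\]

The map $(x,b)\mapsto(x,b+ux)$ preserves area. On the preimage of $6R_s$, the variable $b$ stays in an interval of length $12$, and $x$ stays in a union of $13$ dyadic intervals of length $2^n$. Apply Lemma~\ref{l.JN} on each of these, with $\mu/C_1$ in place of $\mu$, and integrate in $b$. This proves Lemma~\ref{l.line}, and completes the proof of Theorem~\ref{t.main}. \qed

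\begin{thebibliography}{99}

\bibitem{BDPR}
O.~Bakas, F.~Di~Plinio, I.~Parissis and L.~Roncal,
\emph{Singular integrals along variable codimension one subspaces}, arXiv:2211.13646.

\bibitem{BL}
J.~Barrionuevo and M.~T.~Lacey,
\emph{A weak-type orthogonality principle}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1763--1769.

\bibitem{Ba}
M.~Bateman,
\emph{Single annulus $L^p$ estimates for Hilbert transforms along vector fields}, Rev. Mat. Iberoam. \textbf{29} (2013), 1021--1069.

\bibitem{C}
L.~Carleson,
\emph{On convergence and growth of partial sums of Fourier series}, Acta Math. \textbf{116} (1966), 135--157.

\bibitem{D}
C.~Demeter,
\emph{A guide to Carleson's theorem}, Rocky Mountain J. Math. \textbf{45} (2015), 169--212; arXiv:1210.0886.

\bibitem{DDP}
C.~Demeter and F.~Di~Plinio,
\emph{Logarithmic $L^p$ bounds for maximal directional singular integrals in the plane}, J. Geom. Anal. \textbf{24} (2014), 375--416.

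\bibitem{DLTT}
C.~Demeter, M.~T.~Lacey, T.~Tao and C.~Thiele,
\emph{Breaking the duality in the return times theorem}, Duke Math. J. \textbf{143} (2008), 281--355.

\bibitem{DP}
F.~Di~Plinio,
\emph{Carleson's theorem in every UMD space}, arXiv:2612.09966.

\bibitem{DPP}
F.~Di~Plinio and I.~Parissis,
\emph{Maximal directional singular integrals}, arXiv:2610.02483.

\bibitem{H}
R.~A.~Hunt,
\emph{An estimate of the conjugate function}, Studia Math. \textbf{44} (1972), 371--377.

\bibitem{JN}
F.~John and L.~Nirenberg,
\emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem{LL}
M.~T.~Lacey and X.~Li,
\emph{Maximal theorems for the directional Hilbert transform on the plane}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4099--4117; arXiv:math/0310346.

\bibitem{LT}
M.~T.~Lacey and C.~Thiele,
\emph{A proof of boundedness of the Carleson operator}, Math. Res. Lett. \textbf{7} (2000), 361--370.

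\bibitem{O}
OpenAI,
\emph{A uniform Hilbert transform estimate for Lipschitz directions}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{R}
M.~Riesz,
\emph{Sur les fonctions conjugu\'ees}, Math. Z. \textbf{27} (1928), 218--244.

\bibitem{S}
E.~M.~Stein,
\emph{Problems in harmonic analysis related to curvature and oscillatory integrals}, Proceedings of the International Congress of Mathematicians (Berkeley, 1986), Amer. Math. Soc., 1987, 196--221.

\end{thebibliography}

\end{document}
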